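\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\cl}{cl}

\title{The Conlon--Nenadov Conjecture for Two Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conlon and Nenadov proposed the following Ramsey-type relative of the Brown--Erd\H{o}s--S\'os conjecture: if the edges of a large complete linear $r$-uniform hypergraph are colored with a fixed number of colors, then some $k$ edges of one color span at most $(r-2)k+3$ vertices. For two colors, Shapira and Tyomkyn proved this for every $r \geq 4$, which left open the case of Steiner triple systems. We settle this case, showing that every $2$-colored Steiner triple system on at least $17(k+3)^7$ vertices has $k$ triples of the same color on at most $k+3$ vertices. The proof also shows that every large linear triple system of density at least $7/12$ contains such a configuration.
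\end{abstract}

\section{Introduction}\label{sec:intro}

Many density statements in combinatorics have a weaker coloring form, in which one looks for the desired structure in some class of a finite partition. This paper concerns a coloring problem of this kind for hypergraphs. An $r$-uniform hypergraph, or $r$-graph, is {\em linear} if no two vertices lie in more than one edge. A linear $r$-graph is {\em complete} if every two vertices lie in exactly one edge, so the complete linear $3$-graphs are the Steiner triple systems. The {\em density} of a linear $r$-graph is the proportion of vertex pairs which lie in an edge. By a {\em $(v,k)$-configuration} we mean $k$ edges whose union has at most $v$ vertices.

The conjecture of Brown, Erd\H{o}s and S\'os \cite{BES1,BES2} predicts that every large linear $r$-graph of density bounded away from zero contains an $((r-2)k+3,k)$-configuration. It is known only for $k=3$, where it goes back to Ruzsa and Szemer\'edi \cite{RS}; see \cite{CGLS,JMMS} for results in which more vertices are allowed. Conlon and, independently, Nenadov (see \cite{ShT}) proposed the corresponding Ramsey problem.

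\begin{conjecture}[Conlon--Nenadov]\label{conj:CN}
Let $r,k \geq 3$ and $c \geq 2$. Every $c$-coloring of the edges of a sufficiently large complete linear $r$-graph contains a monochromatic $((r-2)k+3,k)$-configuration.
\end{conjecture}

Shapira and Tyomkyn \cite{ShT} proved Conjecture \ref{conj:CN} when $r$ is large in terms of $c$, and Keevash and Long \cite{KL} obtained a density version of this theorem. For $c=2$, the argument of \cite{ShT} covers every $r \geq 4$, but not $r=3$.

A natural way to attack the missing case is to pass to the larger color class, which has density at least $1/2$. Santos and Tyomkyn \cite{SaT} showed that density above $4/5$ forces a $(k+3,k)$-configuration, and pointed to the Ramsey problem as a reason for lowering this value. Gishboliner and Solymosi \cite{GS} then reduced it to $\frac{2}{3}\cdot\frac{k-2}{k-1}$, which is smaller than $1/2$ only when $k \leq 4$.

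Our main result handles every $k$. Together with \cite{ShT}, it proves Conjecture \ref{conj:CN} for two colors in all uniformities. For $c \geq 3$ the conjecture remains open.

\begin{theorem}\label{thm:main}
Let $k \geq 3$ and $n \geq 17(k+3)^7$. Every $2$-coloring of the edges of a Steiner triple system on $n$ vertices contains a monochromatic $(k+3,k)$-configuration.
\end{theorem}

We choose the color by counting triangles. A {\em triangle} in a linear $3$-graph $G$ consists of three edges which meet pairwise in three distinct vertices, its {\em corners}. We write $e(G)$ and $t(G)$ for the numbers of edges and triangles in $G$. Goodman's theorem \cite{Goodman} implies that one of the two color classes has at least $(1/4-o(1))n$ triangles per edge, and the following theorem shows that this is enough.

\begin{theorem}\label{thm:triangles}
Let $k \geq 3$ and put $N=k+3$. If $G$ is a linear $3$-graph on $n$ vertices with no $(k+3,k)$-configuration, then
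$$
t(G) \leq \left( \frac{n}{4+N^{-3}} + N^4 \right) e(G).
$$
\end{theorem}

The proof shares some features with the gluing method of Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS}. They keep track of the {\em difference} of a configuration, that is, its number of vertices minus its number of edges. They work with configurations whose relevant subsets have difference at least that of the whole, so that overlapping copies can be glued at no cost. Either the gluing produces large configurations, or the overlaps are limited and a counting argument takes over. To reach a prescribed number of edges, they use pieces which can be taken apart gradually. Our proof has a similar outline, but our counting step is different. In \cite{CGLS} it is the hypergraph removal lemma, each use of which raises the difference by one. As we must stay at difference $3$, we use a discharging argument, and this is also why the bound in Theorem \ref{thm:main} is polynomial. We rely on the bow-tie graph of \cite{ShT}, and on the idea from that paper of gluing its dense components along a common edge.

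Section \ref{sec:overview} outlines the argument and reduces both theorems to two lemmas, whose proofs occupy Sections \ref{sec:count} and \ref{sec:structure}. In Section \ref{sec:density} we apply Theorem \ref{thm:triangles} to the density problem of Santos and Tyomkyn.

\section{Proof Overview and Proof of Theorem \ref{thm:main}}\label{sec:overview}

From now on $G$ is a linear $3$-graph on $n$ vertices and $N=k+3$. Two vertices are {\em adjacent} if they lie in a common edge.

\subsection{Proof overview and the key lemmas}

For $X \subseteq V(G)$, let $e(X)$ be the number of edges inside $X$. As in \cite{CGLS}, the {\em difference} of $X$ is $\Delta(X)=|X|-e(X)$. A set of exactly $N$ vertices with difference at most $3$ contains a $(k+3,k)$-configuration. Gluing is governed by the identity
\begin{equation}\label{eq:glue}
\Delta(X \cup Y) = \Delta(X)+\Delta(Y)-\Delta(X \cap Y)-e^*(X,Y),
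\end{equation}
where $e^*(X,Y)$ counts the edges inside $X \cup Y$ which lie inside neither $X$ nor $Y$.\footnote{This submodularity, and its use with minimal extensions as in Section \ref{subsec:tight}, is also familiar from Hrushovski's amalgamation method \cite{Hr}.}

A {\em flag} is a pair $(\ell,v)$, where $\ell$ is an edge and $v \notin \ell$. By linearity, we may identify it with the set $\ell \cup \{v\}$, which has difference $3$. A {\em bow-tie} is a pair of edges $g=\{u,x,x'\}$ and $h=\{u,y,y'\}$ with a common vertex $u$, its {\em center}. The {\em flags of the bow-tie} are $(g,y),(g,y'),(h,x),(h,x')$. Its {\em cross pairs} are $xy,xy',x'y,x'y'$, and an edge containing a cross pair is a {\em cross edge}.

\begin{definition}
Consider the equivalence relation on flags generated by declaring the four flags of each bow-tie to be equivalent. Its equivalence classes will be called {\em classes}.
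\end{definition}

Apart from single flags, the classes correspond to the components of the bow-tie graph of \cite{ShT}. A bow-tie {\em belongs} to the class of its flags. Any two bow-ties in a triangle share a flag, so every triangle also belongs to a unique class. For a class $K$, let $V(K)$ be the union of its flags, and let $E(K)$ be the set of edges $\ell$ which occur in a flag $(\ell,v) \in K$. We call these the edges of $K$. We write $\varphi(K)$, $m(K)$, $b(K)$ and $t(K)$ for the numbers of flags, edges, bow-ties and triangles of $K$. The same notation is used for a family of classes, with each edge counted once.

If an edge has exactly two vertices in $X$, then adding its third vertex to $X$ is called a {\em completion}. A completion never increases the difference.

\begin{observation}\label{obs:generate}
If $X$ contains a flag of a class $K$ but does not contain $V(K)$, then $K$ has a bow-tie $\{g,h\}$ with $g \subseteq X$ and $|h \cap X|=2$. Hence $V(K)$ is obtained from any flag of $K$ by completions, and $|V(K)|<N$ if $G$ has no $(k+3,k)$-configuration.
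\end{observation}

Indeed, some bow-tie of $K$ has one flag inside $X$ and another which is not, and this bow-tie is as required.

There are fewer than $n \cdot e(G)$ flags, so for Theorem \ref{thm:triangles} we need slightly more than four flags per triangle. Call a class {\em poor} if $\varphi(K) \geq 4t(K)+1$, and {\em rich} otherwise. Rich classes do occur. For example, a bow-tie with four cross edges, on nine vertices in total, gives a class with $32$ flags and $8$ triangles. A rich class will therefore have to borrow flags from other classes, and the next definition says where it finds them.

\begin{definition}\label{def:kite}
A {\em kite} consists of four edges
$$
g=\{u,x,x'\}, \qquad h=\{u,y,y'\}, \qquad f=\{x,y,w\}, \qquad f'=\{x',y',w'\}
$$
on seven distinct vertices. It belongs to the class $K$ of the bow-tie $\{g,h\}$, and we draw {\em arrows} from $K$ to the classes of $(f,w')$ and $(f',w)$.
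\end{definition}

Note that all four edges of the kite lie in $E(K)$, and that the flags $(f,u)$, $(f,x')$ and $(f,y')$ lie in $K$. An arrow can be followed forwards by completions. It can also be followed backwards without increasing the difference, since adding $u,x',y'$ to the flag $(f,w')$ adds three edges. These are the two ways in which our configurations will grow.

\begin{definition}\label{def:tight}
A set $X$ is {\em tight} if $|X| \geq 4$, $\Delta(X)=3$, and $\Delta(Y) \geq 3$ for every $Y \subseteq X$ with $|Y| \geq 4$. For tight sets $X \subseteq X'$, we call $X'$ an {\em elementary extension} of $X$ if it has either
\begin{enumerate}
\item one new vertex and one new edge, or
\item three new vertices and three new edges, each containing exactly two of the new vertices.
\end{enumerate}
\end{definition}

Tightness plays the role of the niceness condition of \cite{CGLS}: by \eqref{eq:glue}, attaching a tight set along four or more vertices cannot increase the difference.

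\begin{definition}\label{def:cluster}
A family $\mathcal{C}$ of classes is a {\em cluster} if no arrow leaves $\mathcal{C}$, and there is a chain $X_0 \subset \dots \subset X_s$ of elementary extensions such that $X_0$ is a flag of $\mathcal{C}$, $V(\mathcal{C}) \subseteq X_s$ and $|X_s|<N$.
\end{definition}

The first key lemma says that the borrowing succeeds inside a cluster.

\begin{lemma}\label{lem:count}
Every cluster $\mathcal{C}$ satisfies $\varphi(\mathcal{C}) \geq 4t(\mathcal{C})+1$.
\end{lemma}

The danger is that many rich classes borrow the same flags. In that case gluing gives a large set of difference $3$. However, this set may grow by three vertices at a time, and so it may jump over the size $N$. We will show that a rich class, at the moment when the growing set first reaches it, still has two unused edges. By regrowing the set from this class and keeping these two edges for the end, we can hit $N$ exactly. This leads to the second key lemma.

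\begin{lemma}\label{lem:structure}
Suppose that $G$ has no $(k+3,k)$-configuration, and that each connected component of $G$ which has an edge has at least $N$ vertices. Then there are pairwise disjoint clusters which together contain all but at most $N \cdot e(G)$ of the rich classes.
\end{lemma}

\subsection{Deriving Theorem \ref{thm:triangles} from Lemmas \ref{lem:count} and \ref{lem:structure}}

A triangle is determined by its corners, so a set of fewer than $N$ vertices contains fewer than $N^3$ triangles. In particular, components with fewer than $N$ vertices have fewer than $N^3$ triangles per edge. We may thus delete their edges and assume that Lemma \ref{lem:structure} applies.

By Observation \ref{obs:generate}, the rich classes outside the clusters contain at most $N^4 e(G)$ triangles in total. Every other triangle belongs to a cluster or to a poor class outside the clusters. Each such cluster or class satisfies $\varphi \geq 4t+1 \geq (4+N^{-3})t$, by Lemma \ref{lem:count} or by definition. No flag is counted twice, so these triangles number at most $n \cdot e(G)/(4+N^{-3})$. \qed

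\subsection{Deriving Theorem \ref{thm:main} from Theorem \ref{thm:triangles}}

Since $N \geq 6$, we have $(16N^3+4)(N^4+9/4)<17N^7$. Rearranging, we get
\begin{equation}\label{eq:large}
\frac{n}{4+N^{-3}}+N^4 < \frac{n-9}{4} \qquad \text{whenever } n \geq 17N^7.
\end{equation}
Let $R$ and $B$ be the color classes, so that $e(R)+e(B)=n(n-1)/6$. Give each pair of vertices the color of the edge containing it. Goodman \cite{Goodman} proved that every $2$-coloring of the edges of $K_n$ has at least $n(n-1)(n-5)/24$ monochromatic copies of $K_3$. Each of these is either an edge of the triple system or the set of corners of a triangle of $R$ or $B$. Therefore
$$
t(R)+t(B) \geq \frac{n-9}{4}\,\big(e(R)+e(B)\big).
$$
By \eqref{eq:large}, the inequality in Theorem \ref{thm:triangles} fails for $R$ or for $B$. This color class contains a $(k+3,k)$-configuration. \qed

\section{Proof of Lemma \ref{lem:count}}\label{sec:count}

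The lemma will follow from three claims. For a family $\mathcal{C}$ of classes, let $p(\mathcal{C})$ be the number of kites belonging to its members. We omit the argument $\mathcal{C}$ throughout this section.

\begin{claim}\label{claim:flags}
Let $\mathcal{C}$ be a family of classes such that $V(\mathcal{C})$ lies in a tight set. Then $\varphi \geq m+2b$. If no arrow leaves $\mathcal{C}$, then $\varphi \geq m+2b+2p$.
\end{claim}

\begin{proof}
For $\ell \in E(\mathcal{C})$, let $Y_\ell$ be the union of the flags $(\ell,v)$ of $\mathcal{C}$. The number of these flags is $|Y_\ell|-3$, which is at least $e(Y_\ell)$ by tightness. The set $Y_\ell$ contains $\ell$ and every edge which forms a bow-tie of $\mathcal{C}$ with $\ell$. Summing over $\ell$ gives the first inequality.

If no arrow leaves $\mathcal{C}$, then each kite of $\mathcal{C}$ also satisfies $f' \subseteq Y_f$ and $f \subseteq Y_{f'}$. These two incidences have not been counted yet, as $f$ and $f'$ are disjoint. Moreover, two distinct kites with the same pair $\{f,f'\}$ would give at least five edges on seven vertices or six edges on eight vertices, contrary to tightness. This proves the second inequality.
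\end{proof}

Now fix a cluster $\mathcal{C}$. Call a bow-tie {\em full} if it has four cross edges. A cross edge of a full bow-tie $J$ is {\em marked} if its vertex outside $J$ is adjacent to the center of $J$. Let $\mu(J)$ be the number of marked cross edges of $J$. The sums below run over the full bow-ties of $\mathcal{C}$.

\begin{claim}\label{claim:discharge}
We have $3(b+p-2t) \geq -\sum_J (3-\mu(J))$.
\end{claim}

\begin{proof}
Call two cross edges of a bow-tie {\em opposite} if their cross pairs are disjoint. In a bow-tie of $\mathcal{C}$, opposite cross edges are themselves disjoint, since otherwise we would have four edges on six vertices. So they form a kite with the bow-tie. Give a bow-tie of $\mathcal{C}$ with $j$ cross edges and $o$ opposite pairs the weight $3+3o-2j$. The total weight is $3(b+p-2t)$, and the individual weights are as follows.
\begin{center}
\begin{tabular}{l|cccccc}
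cross edges & $0$ & $1$ & $2$, opposite & $2$, not opposite & $3$ & $4$ \\ \hline
weight & $3$ & $1$ & $2$ & $-1$ & $0$ & $1$
\end{tabular}
\end{center}

We redistribute the weight through sails. A {\em sail} consists of a {\em base} $\{x_1,x_2,x_3\}$ and three {\em legs} $\ell_i=\{v,x_i,x'_i\}$, where $v$ is not in the base. Its six bow-ties belong to one class, and we consider only the sails of $\mathcal{C}$. Define a digraph on the legs by putting $\ell_i \to \ell_j$, for $i \neq j$, if $x'_i$ is adjacent to $x_j$. The bow-tie formed by $\ell_i$ and the base has the other two legs as cross edges, and one more cross edge for each arc leaving $\ell_i$. Each sail makes the following transfers.
\begin{enumerate}
\item[(i)] It takes $1$ from each pair of legs with no arc between them.
\item[(ii)] For each leg of out-degree $2$ and in-degree $d$, it takes $1-d/2$ from the bow-tie formed by this leg and the base.
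\item[(iii)] For each leg of out-degree $0$, which we call a {\em sink}, it gives $1$ to the bow-tie formed by this leg and the base.
\end{enumerate}

A sail takes at least as much as it gives. This is clear if it has no sinks or three sinks. If it has two sinks, then it takes $1$ from this pair. It takes a further $1$ by (i) or (ii), according to whether the third leg has out-degree $1$ or $2$. Finally, suppose that $\ell_3$ is the only sink and that (i) does not apply. Then $\ell_1 \to \ell_3$, $\ell_2 \to \ell_3$, and there are one or two arcs between $\ell_1$ and $\ell_2$. So (ii) yields $1$ or $\frac12+\frac12$.

Next consider the bow-ties. One which pays under (i) has a single cross edge or two opposite ones, so its weight equals its number of cross edges. It pays at most once per cross edge, since two legs and the base determine the sail. The sails in which a given bow-tie consists of a leg and the base correspond to its pairs of non-opposite cross edges. Hence each bow-tie of weight $-1$ receives $1$ under (iii), and each full bow-tie $J$ pays four sails under (ii). In these four sails, the in-degree $d$ counts the marked edges in the corresponding pair of cross edges. Every cross edge is in two such pairs, so $J$ pays $4-\mu(J)$ in total. Thus $J$ ends with weight $\mu(J)-3$, and all bow-ties which are not full end with non-negative weight.
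\end{proof}

\begin{claim}\label{claim:pay}
We have $\sum_J \left(2-\frac23\mu(J)\right) \leq m-1$.
\end{claim}

\begin{proof}
Call $2-\frac23\mu(J)$ the {\em cost} of $J$. Take the chain from Definition \ref{def:cluster}. We will pay for $J$ at the step $X_{i-1} \subset X_i$ in which its edges first both lie in the current set. The payment is charged to edges of $\mathcal{C}$ which are {\em available} at this step, meaning that they have exactly one vertex in $X_{i-1}$ and at least two in $X_i$. An edge is available at most once, and the edge of $X_0$ is never available. So it is enough to charge each available edge at most $1$. Note that the edges and cross edges of $J$ all lie in $E(\mathcal{C})$.

Suppose first that the step adds one vertex $z$ and one edge $h=\{z,u,u'\}$. Let $J=\{g,h\}$ be full, say with $g=\{u,x,x'\} \subseteq X_{i-1}$. The cross edge through $zx$ is different from $h$, so it is available. Charge it $\frac13$ if the cross edge through $u'x$ is marked, and $1$ otherwise. Do the same with $x'$ in place of $x$. This covers the cost of $J$. The only other bow-tie which can charge the edge through $zx$ is $J'=\{g',h\}$, where $g'=\{u',x,x''\}$. If $J'$ is full, then $x''$ is adjacent to $u$, so $g'$ is marked for $J$. Likewise $g$ is marked for $J'$, and the total charge is only $\frac23$.

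Now suppose that the step adds vertices $z_1,z_2,z_3$ and edges $h_j=\{z_{j+1},z_{j+2},s_j\}$, with indices modulo $3$. The vertices $s_1,s_2,s_3$ are distinct by linearity, and $S=\{s_1,s_2,s_3\}$ is not an edge by tightness. If $\{h_j,h_{j+1}\}$ is a full bow-tie of $\mathcal{C}$, then we pay for it by charging $1$ to $h_j$ and $1$ to the cross edge through $z_js_j$.

Let $L$ be the set of edges $g \subseteq X_{i-1}$ which form a full bow-tie of $\mathcal{C}$ with some $h_j$. For any $q \geq 1$ members of $L$, their union with $S$ has at least four vertices, and hence at least $q+3$ vertices by tightness. By Hall's theorem, we can choose distinct vertices $r_g \in g \setminus S$ for $g \in L$. If $g$ occurs with just one $h_j$, then we charge $1$ to each of the cross edges through $r_gz_{j+1}$ and $r_gz_{j+2}$. Otherwise $g$ occurs with exactly two of them, say $h_1$ and $h_2$, and $g=\{s_1,s_2,r_g\}$. As $\{g,h_2\}$ is full, $z_1$ is adjacent to $s_1$, so $h_2$ is a marked cross edge of $\{g,h_1\}$. Symmetrically, $h_1$ is marked for $\{g,h_2\}$. The two costs add up to at most $\frac83$, which we cover by charging $1$ to each of the edges through $r_gz_1$, $r_gz_2$ and $r_gz_3$.

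The only new edges inside $X_i$ are $h_1,h_2,h_3$, so the edges charged in the last two paragraphs are available and distinct.
\end{proof}

Combining Claims \ref{claim:flags}, \ref{claim:discharge} and \ref{claim:pay}, we get
$$
\varphi \geq m+2(b+p) \geq m+4t-\sum_J \left(2-\tfrac23\mu(J)\right) \geq 4t+1,
$$
which proves Lemma \ref{lem:count}. \qed

\section{Proof of Lemma \ref{lem:structure}}\label{sec:structure}

Let $G$ be as in the lemma, so that no set of $N$ vertices has difference at most $3$. We begin with some facts about tight sets. We then carry out the gluing, show that rich classes have two edges to spare, and finally construct the clusters.

\subsection{Tight sets}\label{subsec:tight}

A set is {\em closed} if it has no completion. The smallest closed set containing $X$ is denoted by $\cl(X)$, and is obtained from $X$ by completions. We will often use that a subset of a tight set is tight as soon as it has at least four vertices and difference at most $3$.

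\begin{claim}\label{claim:steps}
Let $X$ be tight.
\begin{enumerate}
\item A completion of $X$ is either tight or has difference at most $2$.
\item Suppose that $X$ is closed, and let $Q$ be the vertex set of a kite, labeled as in Definition \ref{def:kite}. If $X$ contains $(f,u)$ or $(f,w')$, then either $Q \subseteq X$ or $X \cup Q$ is an elementary extension of $X$.
\end{enumerate}
\end{claim}

\begin{proof}
By linearity, all sets of four or five vertices have difference at least $3$. So when checking tightness we need only consider subsets $Y$ with $|Y| \geq 6$. If the completion in Item 1 has difference $3$, then it adds just one edge, and $\Delta(Y) \geq \Delta(Y \cap X) \geq 3$.

In Item 2, if $X$ contains one of $u,x',y'$, then $Q \subseteq X$ because $X$ is closed. Otherwise $X$ contains $(f,w')$, and $u,x',y'$ are the new vertices. Each new edge contains at least two of them, so the new edges are exactly $g,h,f'$. If $|Y \cap X| \geq 4$, then again $\Delta(Y) \geq \Delta(Y \cap X) \geq 3$. If not, then $|Y|=6$ and $|Y \cap X|=3$. For $Y$ to contain four edges, $Y \cap X$ would have to be an edge and to equal $\{x,y,w'\}$. This is impossible, as $x,y \in f$ and $w' \notin f$.
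\end{proof}

For tight sets $Y \subseteq H$, write $Y \preceq H$ if $H$ is obtained from $Y$ by a (possibly empty) chain of elementary extensions. This holds, for instance, if $H$ is obtained from $Y$ by completions.

\begin{claim}\label{claim:order}
Let $Y \subseteq H$ be tight.
\begin{enumerate}
\item If $|H \setminus Y| \leq 3$, then $Y \preceq H$.
\item If $Y \preceq H$ and $Y'$ is a tight set with $Y \subseteq Y' \subseteq H$, then $Y \preceq Y' \preceq H$.
\end{enumerate}
\end{claim}

\begin{proof}
In Item 1 there are as many new edges as new vertices. If some new edge has only one new vertex, then we perform this completion and use induction. Otherwise linearity shows that $H=Y$ or that $H$ is an elementary extension of the second kind.

For Item 2, let $(X_j)$ be a chain from $Y$ to $H$. Both $X_j \cap Y'$ and $X_j \cup Y'$ have difference at least $3$, and by \eqref{eq:glue} the two differences add up to at most $6$. So both sets are tight. We obtain chains from $Y$ to $Y'$ and from $Y'$ to $H$ in which each step adds at most three vertices, and Item 1 applies.
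\end{proof}

\subsection{Gluing with two edges in reserve}

\begin{claim}\label{claim:slack}
If $Z$ contains an edge and $N-2 \leq |Z| \leq N$, then $\Delta(Z) \geq 3$.
\end{claim}

\begin{proof}
Suppose that $\Delta(Z) \leq 2$. Then $|Z| \neq N$. Also $|Z| \neq N-1$, since adding any vertex would give $N$ vertices with difference at most $3$. So $|Z|=N-2$. As $Z$ meets a component with at least $N$ vertices, some edge meets $Z$ without lying inside it. Adding this edge gives either $N$ vertices with difference at most $3$, or $N-1$ vertices with difference at most $2$. Both are impossible.
\end{proof}

\begin{definition}
Let $K$ be a rich class and let $A$ be a flag of $K$. A {\em $K$-stem} with {\em root} $A$ is a tight set $M$ such that $A \preceq M$ and at least two edges of $K$ do not lie inside $M$.
\end{definition}

A rich class has a triangle, and hence at least three edges. So each of its flags is a stem.

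\begin{claim}\label{claim:fill}
Let $M$ be a $K$-stem with root $(\ell,v)$, and let $W \supseteq \ell$ satisfy $|W|<N$ and $\Delta(W) \leq 2$. Then $|W \cup \cl(M)|<N$. In particular, taking $W=\ell$, we have $|\cl(M)|<N$.
\end{claim}

\begin{proof}
Let $(X_j)$ be a chain of elementary extensions from the root $X_0$ to $M$, and put $Z_j=W \cup X_j$. We have $\Delta(W \cap X_j) \geq 2$, with equality only if $W \cap X_j=\ell$. Hence $\Delta(Z_j) \leq 3$ by \eqref{eq:glue}.

Suppose that $|W \cup M| \geq N-2$. Claim \ref{claim:slack} gives $|W| \leq N-3$, so $|Z_0| \leq N-2$. Since each step adds at most three vertices, some $j$ satisfies $N-2 \leq |Z_j| \leq N$. Then $|Z_j|<N$, and $\Delta(Z_j)=3$ by Claim \ref{claim:slack}. By \eqref{eq:glue}, this forces $W \cap X_j=\ell$ and $e^*(W,X_j)=0$. It follows that
\begin{equation}\label{eq:none}
\text{no edge inside $Z_j$ has exactly two vertices in $X_j$,}
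\end{equation}
because such an edge would lie inside $W$ and share two vertices with $\ell$.

By Observation \ref{obs:generate}, some edge $h$ of $K$ has exactly two vertices in $X_j$. By \eqref{eq:none}, its third vertex $z$ is not in $Z_j$. The set $Z_j \cup \{z\}$ has difference at most $3$, so it has $N-1$ vertices, and by Claim \ref{claim:slack} its only edge through $z$ is $h$. Since $X_j$ misses two edges of $K$, the set $X_j \cup \{z\}$ still misses one. So some edge $h'$ has exactly two vertices in $X_j \cup \{z\}$. If $h'$ were inside $Z_j \cup \{z\}$, then it would avoid $z$ and contradict \eqref{eq:none}. Thus $Z_j \cup \{z\} \cup h'$ has $N$ vertices and difference at most $3$, a contradiction.

So $W \cup M$ has fewer than $N$ vertices and difference at most $3$. We can pass from it to $W \cup \cl(M)$ by completions, and the size cannot reach $N$ on the way.
\end{proof}

Call a rich class $K$ {\em regular} if $\cl(M)$ is tight for every $K$-stem $M$, and {\em exceptional} otherwise. If $K$ is regular, then $V(K)$ is tight and $A \preceq V(K)$ for every flag $A$ of $K$. This follows from Observation \ref{obs:generate}, as $V(K) \subseteq \cl(A)$.

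\begin{claim}\label{claim:exceptional}
There are at most $N \cdot e(G)$ exceptional classes.
\end{claim}

\begin{proof}
For each exceptional class, choose a stem $M$, with root $(\ell,v)$, whose closure is not tight. Perform completions on $M$ until tightness first fails. We get a set $D=M' \cup \{z\} \subseteq \cl(M)$, where $M'$ is tight and, by Claim \ref{claim:steps}, $\Delta(D) \leq 2$. We claim that
\begin{equation}\label{eq:nice}
\Delta(Y) \geq \Delta(D) \qquad \text{whenever } \ell \subseteq Y \subseteq D.
\end{equation}
If $z \notin Y$ or $Y=\ell \cup \{z\}$, then $\Delta(Y) \geq 2$. Otherwise $\Delta(Y \setminus \{z\}) \geq 3=\Delta(M')$, and $z$ lies in no more edges of $Y$ than of $D$. This proves \eqref{eq:nice}.

Fix an edge $\ell$. Let $D_1,\dots,D_q$ be the sets obtained from the chosen roots of the form $(\ell,v_1),\dots,(\ell,v_q)$. The $v_i$ are distinct, because these flags lie in distinct classes. Put $W_0=\ell$ and $W_i=W_{i-1} \cup D_i$. By \eqref{eq:glue} and \eqref{eq:nice}, we have $\Delta(W_i) \leq \Delta(W_{i-1}) \leq 2$. By induction, Claim \ref{claim:fill} gives $|W_i|<N$ for all $i$. Since $W_q$ contains $v_1,\dots,v_q$, we conclude that $q<N$.
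\end{proof}

\subsection{Rich classes have two edges to spare}

\begin{claim}\label{claim:reserve}
Let $K$ be a regular class, let $X$ be a tight set containing no flag of $K$, and let $X'$ be an elementary extension of $X$. Then at least two edges of $K$ do not lie inside $X'$.
\end{claim}

\begin{proof}
Write $\varphi,m,b,t$ for the parameters of $K$. We first show that $b \geq t+m-1$. Build $V(K)$ from a flag as in Observation \ref{obs:generate}. Since $V(K)$ is tight, each step adds exactly one edge $h$, and every edge of $K$ except the first arises in this way. Suppose that $h$ forms a bow-tie of $K$ with $q \geq 1$ earlier edges. Each of them passes through one of the two old vertices of $h$, so no vertex outside $h$ is in three of them. Let $\tau$ be the number of vertices outside $h$ which are in two of them. Together with $h$ they form $q+1$ edges on $3+2q-\tau$ vertices, so $\tau \leq q-1$ by tightness. At most $\tau$ triangles of $K$ have $h$ as their last edge. Summing over the $m-1$ steps gives $t \leq b-(m-1)$.

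By Claim \ref{claim:flags} and the richness of $K$, we have $4t \geq \varphi \geq m+2b \geq 2t+3m-2$. That is,
\begin{equation}\label{eq:rich}
2t \geq 3m-2.
\end{equation}
As $t \leq \binom{m}{3}$, this implies that $m \geq 5$. Using \eqref{eq:rich} again, we get $t \geq m+2$.

Assume now that at most one edge of $K$ does not lie inside $X'$. We will reach a contradiction by showing that $t \leq m+1$. No bow-tie of $K$ lies inside $X$, so each triangle of $K$ has at most one edge inside $X$. If $X'$ has only one new edge, then all triangles of $K$ share the same two edges, and $t \leq m-2$.

So suppose that $X'$ has three new edges. Let $m_0$ and $t_0$ count the edges and triangles of $K$ inside $X'$. Apart from the triangle formed by the new edges, each of these triangles consists of two new edges and an edge inside $X$. No edge inside $X$ occurs in two of them, since it would then meet all three new edges, giving four edges on six vertices. Hence $t_0 \leq m_0-2$. If $m_0=m$, we are done.

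Otherwise, let $\ell$ be the edge of $K$ which is not inside $X'$. A triangle of $K$ containing $\ell$ has all its corners in $X'$, so two of them form the set $\ell \cap X'$. The triangle also contains a new edge, and hence has a new corner. If $\ell$ contains a new vertex, then the third corner lies on one of the two new edges through this vertex. If not, then the third corner is new. In both cases there are at most four choices for it. Thus $t \leq t_0+4 \leq m+1$.
\end{proof}

\subsection{Constructing the clusters}

Consider the classes which can be reached from a regular class by following zero or more arrows. Split them into connected components, using the arrows between them and ignoring directions. The components are pairwise disjoint, no arrow leaves a component, and every regular class lies in one of them. In view of Claim \ref{claim:exceptional}, it remains to prove that each component $\mathcal{C}$ is a cluster.

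Let $K \in \mathcal{C}$ be regular. We say that a tight set $Y$ is {\em linked} to $K$ if there is a tight set $H$, called a {\em witness}, with $Y \preceq H$ and $V(K) \preceq H$.

\begin{claim}\label{claim:witness}
If $Y$ is linked to $K$ and at least two edges of $K$ do not lie inside $Y$, then $Y$ has a closed witness with fewer than $N$ vertices.
\end{claim}

\begin{proof}
Take a chain of elementary extensions from $Y$ to a witness $H$, and let $M$ be its first member which contains a flag $A$ of $K$. At least two edges of $K$ do not lie inside $M$. This holds by assumption if $M=Y$, and by Claim \ref{claim:reserve} otherwise. Since $A \preceq V(K) \preceq H$, Claim \ref{claim:order} gives $A \preceq M$. So $M$ is a $K$-stem. The set $\cl(M)$ is tight because $K$ is regular, and it has fewer than $N$ vertices by Claim \ref{claim:fill}. Clearly $Y \preceq \cl(M)$. Finally, $A \preceq \cl(M)$ and $A \subseteq V(K) \subseteq \cl(M)$, so $V(K) \preceq \cl(M)$ by Claim \ref{claim:order}.
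\end{proof}

\begin{claim}\label{claim:linked}
Every flag of $\mathcal{C}$ is linked to $K$.
\end{claim}

\begin{proof}
The flags of $K$ have the witness $V(K)$. Any flag of $\mathcal{C}$ can be reached from them by moves of two kinds: between two flags of a bow-tie, and between the flags $(f,u)$ and $(f,w')$ of a kite. Consider a move from a linked flag $A$ to a flag $A'$, and let $Q$ be the vertex set of the bow-tie or kite involved.

By Claim \ref{claim:witness}, $A$ has a closed witness $H$. For a bow-tie we have $Q \subseteq H$, and for a kite we apply Claim \ref{claim:steps}. In both cases $H \cup Q$ is tight and $H \preceq H \cup Q$, so $H \cup Q$ is also a witness for $A$. The set $Q$ has difference at most $3$, so it is tight. It contains $A$, and $|Q \setminus A'| \leq 3$. Claim \ref{claim:order} now gives $A' \preceq Q \preceq H \cup Q$, so $A'$ is linked to $K$.
\end{proof}

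Fix a flag $A_0$ of $\mathcal{C}$ and put $U_0=\cl(A_0)$. We define closed sets $U_0 \subset U_1 \subset \cdots$ as follows. Say that a class is {\em captured} by $U_i$ if one of its flags, and hence all of them, lie in $U_i$. An arrow from a captured class leads to a captured class. So if some class of $\mathcal{C}$ is not captured, then by connectivity there is an arrow in $\mathcal{C}$ from an uncaptured class to a captured one. Let $Q_i$ be the vertex set of the corresponding kite. Then $U_i$ contains its flag $(f,w')$, but $Q_i \not\subseteq U_i$. Put $U_{i+1}=\cl(U_i \cup Q_i)$. The process ends with a set $U_s \supseteq V(\mathcal{C})$.

If $s=0$, let $K$ be any regular class of $\mathcal{C}$. If $s \geq 1$, choose a regular class $K \in \mathcal{C}$ which is not captured by $U_{s-1}$. Such a class exists, since otherwise $U_{s-1}$ would capture all of $\mathcal{C}$. We show by induction on $i \leq s$ that $U_i$ is tight, that $A_0 \preceq U_i$, and that $U_i$ is linked to $K$ by a closed witness with fewer than $N$ vertices.

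By Claims \ref{claim:linked} and \ref{claim:witness}, the flag $A_0$ has such a witness. This witness contains $U_0$, so $U_0$ is tight, and the case $i=0$ follows from Claim \ref{claim:order}.

Now let $i<s$ and let $H$ be a closed witness for $U_i$. By Claim \ref{claim:steps}, the set $Y=U_i \cup Q_i$ is an elementary extension of $U_i$, and $H \preceq H \cup Q_i$. By Claim \ref{claim:order}, $H \cup Q_i$ is a witness for $Y$. Since $U_i$ contains no flag of $K$, Claim \ref{claim:reserve} shows that at least two edges of $K$ do not lie inside $Y$. So Claim \ref{claim:witness} gives a closed witness $H'$ for $Y$ with $|H'|<N$. It contains $U_{i+1}=\cl(Y)$, which is therefore tight. By Claim \ref{claim:order}, we have $A_0 \preceq U_i \preceq Y \preceq U_{i+1} \preceq H'$. This completes the induction.

Thus $A_0 \preceq U_s$, $V(\mathcal{C}) \subseteq U_s$ and $|U_s|<N$. So $\mathcal{C}$ is a cluster, and Lemma \ref{lem:structure} follows. \qed

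\section{An Improved Bound for a Problem of Santos and Tyomkyn}\label{sec:density}

Santos and Tyomkyn \cite{SaT} raised the problem of lowering the density which forces a $(k+3,k)$-configuration for every fixed $k$. Their value $4/5$ was reduced to $2/3$ in \cite{GS}. Theorem \ref{thm:triangles} reduces it to $7/12$, which also beats the more precise bound $\frac23\cdot\frac{k-2}{k-1}$ of \cite{GS} for all $k \geq 10$. We do not know whether density $1/2$ suffices.

\begin{theorem}\label{thm:density}
Let $k \geq 3$ and $n \geq 17(k+3)^7$. Every linear $3$-graph with $n$ vertices and at least $\frac{7}{12}\cdot\frac{n^2}{6}$ edges contains a $(k+3,k)$-configuration.
\end{theorem}

\begin{proof}
Let $G$ be such a $3$-graph and put $m=e(G)$. For a flag $A=(\ell,v)$, let $d(A)$ be the number of vertices of $\ell$ adjacent to $v$. Each bow-tie has four flags, so convexity gives
$$
\sum_A d(A) = 4\sum_{u \in V(G)} \binom{\deg(u)}{2} \geq \frac{18m^2}{n}-6m \geq \left(\frac{7n}{4}-6\right)m.
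$$
Each triangle is counted three times by $\sum_A \binom{d(A)}{2}$, and there are $(n-3)m$ flags. As $\binom{d}{2} \geq d-1$ for every integer $d \geq 0$, we get
$$
3t(G) \geq \sum_A d(A)-(n-3)m \geq \left(\frac{3n}{4}-3\right)m.
$$
So $t(G) \geq \frac{n-4}{4}\,e(G)$, and the result follows from \eqref{eq:large} and Theorem \ref{thm:triangles}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BES1} W. G. Brown, P. Erd\H{o}s and V. T. S\'os, Some extremal problems on $r$-graphs, in: New Directions in the Theory of Graphs, Academic Press, New York, 1973, 53--63.

\bibitem{BES2} W. G. Brown, P. Erd\H{o}s and V. T. S\'os, On the existence of triangulated spheres in $3$-graphs, and related problems, Period. Math. Hungar. 3 (1973), 221--228.

\bibitem{CGLS} D. Conlon, L. Gishboliner, Y. Levanzov and A. Shapira, A new bound for the Brown--Erd\H{o}s--S\'os problem, J. Combin. Theory Ser. B 158 (2023), 1--35.

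\bibitem{GS} L. Gishboliner and J. Solymosi, A simple counting argument for dense linear hypergraphs, arXiv:2606.25931, 2026.

\bibitem{Goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, Amer. Math. Monthly 66 (1959), 778--783.

\bibitem{Hr} E. Hrushovski, A new strongly minimal set, Ann. Pure Appl. Logic 62 (1993), 147--166.

\bibitem{JMMS} O. Janzer, A. Methuku, A. Milojevi\'c and B. Sudakov, Power saving for the Brown--Erd\H{o}s--S\'os problem, Discrete Analysis, 2025.

\bibitem{KL} P. Keevash and J. Long, The Brown--Erd\H{o}s--S\'os conjecture for hypergraphs of large uniformity, arXiv:2007.14824, 2020.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in: Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 939--945.

\bibitem{SaT} G. Santos and M. Tyomkyn, The Brown--Erd\H{o}s--S\'os conjecture in dense triple systems, arXiv:2508.09841, 2025.

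\bibitem{ShT} A. Shapira and M. Tyomkyn, A Ramsey variant of the Brown--Erd\H{o}s--S\'os conjecture, Bull. Lond. Math. Soc. 53 (2021), 1453--1469.

\end{thebibliography}

\end{document}
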